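\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

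\title{Torsion on abelian varieties of type I and II: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hrulefill

\noindent\textbf{R\'esum\'e :} Nous red\'emontrons bri\`evement la formule de Hindry et Ratazzi pour l'exposant de torsion d'un produit de vari\'et\'es ab\'eliennes de type I ou II, pleinement de type Lefschetz. Un argument de sous-modularit\'e ram\`ene la question aux noyaux des id\'eaux du centre de l'anneau d'endomorphismes. On obtient aussi l'ordre maximal exact de la torsion.

\noindent\hrulefill

\noindent\textbf{Abstract:} We give a short proof of the formula of Hindry and Ratazzi for the torsion exponent $\gamma(A)$ of a product of abelian varieties of type I or II that are fully of Lefschetz type. The logarithm of the degree of the field generated by a finite subgroup is a submodular function of that subgroup. This reduces the problem to kernels of ideals of the centre of the endomorphism ring, for which the degree is easy to compute. The proof also shows that the maximal order of the torsion over extensions of degree $D$ is $(D\log\log D)^{\gamma(A)}$, up to a constant.

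\noindent\hrulefill

\section{Introduction}

Fix a nonzero abelian variety $A$ over a number field $K$. The group $A(F)_{\tors}$ is finite for each finite extension $F/K$, and the following invariant measures how fast it can grow with $F$.

\begin{defi}
$\gamma(A)$ is the infimum of the real numbers $x>0$ such that $|A(F)_{\tors}|\ll [F:K]^x$ for all finite extensions $F/K$.
\end{defi}

Masser \cite{Ma} showed that $\gamma(A)\le\dim A$. The exact value was found by Ratazzi for CM varieties \cite{Ra}, and by Hindry and Ratazzi for products of elliptic curves \cite{HR10}, for varieties of type $\GSp$ \cite{HR12}, and then for types I and II \cite{HR16}. Cantoral Farf\'an \cite{CF} treated type III. Le Fourn, Lombardo and Zywina \cite{LLZ} later determined $\gamma(A)$ whenever $A$ satisfies the Mumford--Tate conjecture. Our purpose is to give a simpler proof of the main theorem of \cite{HR16}.

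Let $B$ be a geometrically simple abelian variety over a number field. Suppose that the centre of $\End^0(B)=\End(B_{\bar K})\otimes\Q$ is a totally real field, of degree $e$. Two cases concern us.
\begin{itemize}
\item Type I: $\End^0(B)$ equals its centre. We put $d=1$.
\item Type II: $\End^0(B)$ is a totally indefinite quaternion algebra over its centre. We put $d=2$.
\end{itemize}
In both cases $\dim B=deh$ for an integer $h$, the \emph{relative dimension}.

\begin{defi}
For a polarised abelian variety $B$ over a number field, the \emph{Lefschetz group} $L(B)$ is the centraliser of $\End^0(B)$ in the symplectic group of $H_1(B(\C),\Q)$. Let $G_\ell(B)$ be the Zariski closure of the Galois image in $\GL(V_\ell(B))$. We call $B$ \emph{fully of Lefschetz type} if $(G_\ell(B)\cap\SL(V_\ell(B)))^0=L(B)_{\Q_\ell}$ for every prime $\ell$.
\end{defi}

\begin{theo}[Hindry--Ratazzi]\label{main}
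Suppose that $A$ is isogenous over $\bar K$ to $A_1^{n_1}\times\dots\times A_r^{n_r}$, where the $A_i$ are simple, pairwise non-isogenous, of type I or II, and fully of Lefschetz type. Let $d_i,e_i,h_i$ be the invariants of $A_i$, and put $A_I=\prod_{i\in I}A_i$. Then
\[
\gamma(A)=\max_I\frac{2\sum_{i\in I}n_id_ih_ie_i}{1+\sum_{i\in I}e_i(2h_i^2+h_i)}
=\max_I\frac{2\sum_{i\in I}n_i\dim A_i}{\dim\MT(A_I)},
\]
where $I$ runs over the nonempty subsets of $\{1,\dots,r\}$ and $\MT$ denotes the Mumford--Tate group.
\end{theo}

In particular $\gamma(A)=2\dim A/\dim\MT(A)$ if $A$ is geometrically simple. The denominators in the two maxima agree by Proposition \ref{image}(a). We prove the first equality in a sharper form.

\begin{theo}\label{sharp}
Under the same hypotheses, let $\alpha$ be the first maximum in Theorem \ref{main}. For every finite extension $F/K$ of degree at least $3$,
\[
|A(F)_{\tors}|\ll\bigl([F:K]\log\log[F:K]\bigr)^{\alpha}.
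\]
The opposite inequality $\gg$ holds along a sequence of extensions whose degrees tend to infinity.
\end{theo}

\begin{rem}
For elliptic curves, Theorem \ref{sharp} is due to Breuer \cite{Br}. The upper bound stated in \cite{HR16} is $[F:K]^{\alpha+c/\log\log[F:K]}$, and that of \cite[Theorem 1.1]{LLZ} is $[F:K]^{\alpha+\varepsilon}$.
\end{rem}

\begin{rem}
The earlier proofs bound $[K(H):K]$ from below by studying the pointwise stabiliser of an arbitrary finite subgroup $H\subset A[\ell^\infty]$. In \cite{HR16} this involves point counts on chains of stabiliser group schemes, the determination of the roots of unity in $K(H)$ by means of isotropic modules, an optimisation over the shapes of $H$, and modifications for three kinds of exceptional primes. In \cite{LLZ} an inequality is first proved for stabilisers of complex subspaces. It is then carried over to finite subgroups, by separate arguments for large and for small $\ell$.

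We avoid these stabilisers. The ratio $|H|/[K(H):K]^\alpha$ attains its maximum over the subgroups of $A[n]$ at a subgroup stable under Galois and under $\End(A)$ (Lemma \ref{extremal}). Up to bounded index, such a subgroup is the kernel of an ideal of the centre of $\End(A)$, and its degree comes from the order of a symplectic group.

The mechanism of Lemma \ref{extremal} is classical. It is the one behind Harder--Narasimhan filtrations and the measuring argument of Chermak and Delgado \cite{CD}. The closest precedent in this problem is \cite[\S3]{LLZ}, where the analogous ratio for subspaces is shown to be maximal on a sum of isotypic components. What shortens the proof here is to apply the principle directly to finite subgroups and field degrees. The deep inputs are general theorems of Faltings, Deligne, Bogomolov, Serre and Wintenberger on Galois representations, which also underlie the earlier proofs. No result of \cite{HR16} or \cite{LLZ} is used.
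\end{rem}

\noindent\textbf{Reductions.} An isogeny defined over $K$ changes $|A(F)_{\tors}|$ by a bounded factor. For a fixed finite extension $K'/K$, the degrees $[FK':K']$ and $[F:K]$ also differ by a bounded factor. Both theorems are therefore unaffected by isogenies and by finite extensions of $K$, and we assume the following.
\begin{enumerate}
\item $A=\prod_iA_i^{n_i}$, and the $A_i$, their endomorphisms and a polarisation of each are defined over $K$. We give $A$ the product polarisation.
\item $\End(A_i)$ contains the ring of integers $\OO_i$ of the centre $E_i$ of $\End^0(A_i)$. (Replace the period lattice by the $\OO_i$-module it generates.)
\item The image $\Gamma$ of $G_K=\Gal(\bar K/K)$ in $\prod_\ell\GL(T_\ell(A))$ is the product of its projections $\Gamma_\ell$. By a theorem of Serre \cite{Se}, this holds for any abelian variety after a finite extension of $K$.
\end{enumerate}

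\noindent\textbf{Plan.} Section 2 contains the group theory and Section 3 describes the Tate module. Section 4 treats kernels of ideals, and Section 5 deduces the general case. The appendix derives what we need about $\Gamma$ from the general theorems just mentioned.

\medskip

\noindent\textbf{Notation.} We fix $\bar K\subset\C$. From now on, implied constants depend only on $A/K$. Euler's function is $\varphi$, and $(G:G')$ is the index of a subgroup. We put
\[
k_i=n_id_i,\qquad s_i=2h_i^2+h_i=\dim\Sp_{2h_i},\qquad a_i=2h_ik_ie_i,\qquad b_i=s_ie_i,
\]
so that $\alpha=\max_I\bigl(\sum_{i\in I}a_i\bigr)/\bigl(1+\sum_{i\in I}b_i\bigr)$.

\section{Group lemmas}

\begin{lemma}\label{extremal}
Let a group $G$ act by automorphisms on a finite abelian group $M$, and let $\alpha>0$. For a subgroup $H\subset M$, let $G_H$ be its pointwise stabiliser and put
\[
\Phi(H)=\frac{|H|}{(G:G_H)^\alpha}.
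\]
Then $\Phi$ attains its maximum at a subgroup $H^*$ that is stable under $G$ and under every endomorphism of $M$ commuting with $G$.
\end{lemma}

\begin{proof}
Let $H,H'$ be subgroups. We have $G_{H+H'}=G_H\cap G_{H'}$, and $G_{H\cap H'}$ contains both $G_H$ and $G_{H'}$. Hence $G_H/G_{H+H'}$ injects into $G_{H\cap H'}/G_{H'}$, which gives
\[
(G:G_{H+H'})\,(G:G_{H\cap H'})\le(G:G_H)\,(G:G_{H'}).
\]
Since $|H+H'|\,|H\cap H'|=|H|\,|H'|$, we obtain
\[
\Phi(H+H')\,\Phi(H\cap H')\ge\Phi(H)\,\Phi(H').
\]
So if $H$ and $H'$ maximise $\Phi$, then so does $H+H'$. The sum $H^*$ of all the maximisers is thus a maximiser. It is $G$-stable because $G$ permutes the maximisers. If $f$ commutes with $G$, then $H^*+f(H^*)$ has the same pointwise stabiliser as $H^*$. By maximality it cannot have larger order, so $f(H^*)\subset H^*$.
\end{proof}

In the rest of this section, $R$ is the ring of integers of a finite extension of $\Q_\ell$, with maximal ideal $\lambda$ and $q=|R/\lambda|$. We recall three standard facts about $\Sp_{2h}(R)$.
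\begin{enumerate}
\item[(S1)] For $m\ge1$ it surjects onto $\Sp_{2h}(R/\lambda^m)$, which has order $q^{m(2h^2+h)}\prod_{j=1}^h(1-q^{-2j})$.
\item[(S2)] It spans the $R$-module $M_{2h}(R)$. The same statement over a field is Burnside's theorem, the standard representation being absolutely irreducible. Nakayama's lemma then gives it over $R$.
\item[(S3)] It is perfect if $\ell\ge5$. Indeed it is generated by the root elements $x_\nu(t)$, and $[\nu^\vee(2),x_\nu(t)]=x_\nu(3t)$.
\end{enumerate}
At finitely many primes, the Cayley transform will take the place of (S1).

\begin{lemma}\label{cayley}
Let $T$ be a free $R$-module of finite rank, and let $\fu\subset\End_R(T)$ be a saturated submodule of rank $s$. As $X$ runs over $\lambda\fu$, the automorphism $\kappa(X)=(1+X)(1-X)^{-1}$ of $T$ takes at least $q^{ms}/(\fu:2\lambda\fu)$ values modulo $\lambda^m$.
\end{lemma}

\begin{proof}
From $\kappa(X)=2(1-X)^{-1}-1$ we get
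\[
\kappa(X)-\kappa(Y)=(1-X)^{-1}(2X-2Y)(1-Y)^{-1}.
\]
As $\fu$ is saturated, $\kappa(X)\equiv\kappa(Y)\bmod\lambda^m$ if and only if $2X-2Y\in\lambda^m\fu$. The number of values is therefore the order of the image of $2\lambda\fu$ in $\fu/\lambda^m\fu$.
\end{proof}

\section{$\lambda$-adic representations and pairings}

\subsection{Tate modules and the pairing}

Put $E=\prod_iE_i$ and $\OO=\prod_i\OO_i$, so that $\OO$ is the centre of $\End(A)$. The lattice $\Lambda=H_1(A(\C),\Z)$ is a projective $\OO$-module, of rank $2h_ik_i$ over the factor $\OO_i$. A maximal ideal $\lambda$ of $\OO$ is the same as a prime of one of the $\OO_i$. We write $\OO_\lambda\subset E_\lambda$ for the completions, $q_\lambda=|\OO/\lambda|$, and $T_\lambda=\Lambda\otimes_\OO\OO_\lambda$. Then $T_\ell(A)=\bigoplus_{\lambda\mid\ell}T_\lambda$ for every $\ell$.

Ideals of $\OO$ are always understood to have finite index. The kernel of $\fa=\prod_\lambda\lambda^{m_\lambda}$ is
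\begin{equation}\label{kernel}
A[\fa]=\bigoplus_\lambda\lambda^{-m_\lambda}T_\lambda/T_\lambda\simeq\bigoplus_\lambda T_\lambda/\lambda^{m_\lambda}T_\lambda,
\end{equation}
compatibly with the actions of $G_K$ and $\End(A)$.

For types I and II, $\End^0(A)\otimes\mathbb{R}$ is isomorphic to a product of real matrix algebras in such a way that the Rosati involution $\dagger$ becomes transposition \cite[\S21]{Mu}. Thus $\dagger$ is trivial on $E$ and is of orthogonal type. The Riemann form is therefore $\Tr_{E/\Q}\circ\psi$ for a unique $E$-bilinear form $\psi$ on $\Lambda\otimes\Q$. This form is alternating and nondegenerate, and $\psi(fx,y)=\psi(x,f^\dagger y)$ for $f\in\End(A)$. Let $\chi=(\chi_\ell):G_K\to\widehat\Z^\times$ be the cyclotomic character. The equivariance of the Weil pairing and the same uniqueness over $\Q_\ell$ give
\begin{equation}\label{weil}
\psi(\sigma x,\sigma y)=\chi_\ell(\sigma)\,\psi(x,y)\in E_\lambda\qquad(\sigma\in G_K,\ x,y\in T_\lambda,\ \lambda\mid\ell).
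\end{equation}

\begin{lemma}\label{roots}
Let $\fa$ be an ideal and let $N$ be the characteristic of $\OO/\fa$. Then $K(\mu_N)\subset K(A[\fa])$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ fixes $A[\fa]$ pointwise. Let $J\neq0$ be the fractional ideal of $\OO_\lambda$ generated by $\psi(T_\lambda,T_\lambda)$. For $x,y\in T_\lambda$,
\[
(\chi_\ell(\sigma)-1)\,\psi(x,y)=\psi(\sigma x-x,\sigma y)+\psi(x,\sigma y-y)\in\lambda^{m_\lambda}J.
\]
Hence $\chi_\ell(\sigma)\equiv1\bmod\lambda^{m_\lambda}$ for all $\lambda$. So $\chi(\sigma)-1$ lies in the kernel $N\widehat\Z$ of $\widehat\Z\to\OO/\fa$.
\end{proof}

\subsection{The Galois image for types I and II}

The next lemma is standard (compare \cite[\S2]{Mi}). It covers both types at once.

\begin{lemma}\label{split}
Fix $i$. Let $R$ be an algebraically closed extension of $E_i$, or $R=\OO_\lambda$ for a prime $\lambda$ of $\OO_i$ outside a certain finite set. There is an isomorphism $\Lambda\otimes_\OO R\simeq W\otimes_RR^{k_i}$, with $W$ free of rank $2h_i$, under which
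\[
\End(A)\otimes_\OO R=1\otimes M_{k_i}(R)\qquad\text{and}\qquad\psi=\omega\otimes\beta,
\]
where $\omega$ is perfect and alternating, and $\beta$ is perfect and symmetric. In particular, the automorphisms that commute with $\End(A)$ and multiply $\psi$ by $t$ are the $u\otimes1$ with $u\in\GSp(W)$ of multiplier $t$.
\end{lemma}

\begin{proof}
The $i$-th factor of $\End(A)$ is an order in a central simple $E_i$-algebra of degree $k_i$. After discarding finitely many $\lambda$, we may assume that $\End(A)\otimes_\OO R\simeq M_{k_i}(R)$, that this ring is stable under $\dagger$, that $\psi$ is perfect over $R$, and that $2\in R^\times$. Morita equivalence gives the decomposition $W\otimes R^{k_i}$. By the Skolem--Noether theorem, $\dagger$ is the adjunction for a perfect form $\beta$ on $R^{k_i}$, which is symmetric because $\dagger$ is of orthogonal type.

For $w,w'\in W$, write $\psi(w\otimes v,w'\otimes v')=\beta(v,Pv')$ with $P\in M_{k_i}(R)$. The adjunction formulas for $\psi$ and $\beta$ show that $P$ commutes with every $f^\dagger$. So $P$ is a scalar $\omega(w,w')$. The form $\omega$ is perfect and alternating because $\psi$ is.
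\end{proof}

Let $U_\lambda$ be the group of $\OO_\lambda$-automorphisms of $T_\lambda$ that commute with $\End(A)$ and preserve $\psi$. Put $U=\prod_\lambda U_\lambda\subset\prod_\ell\GL(T_\ell(A))$. The following is proved in the appendix.

\begin{prop}\label{image}
\textup{(a)} We have $\MT(A)=\Gm\cdot L(A)$, and $G_\ell(A)=\MT(A)_{\Q_\ell}$ for all $\ell$. Moreover $\dim\MT(A_I)=1+\sum_{i\in I}b_i$ for all nonempty $I$.

\textup{(b)} The group $\Gamma\cap U$ has finite index in $U$, and it contains $U_\lambda$ for all but finitely many $\lambda$.
\end{prop}

\begin{defi}
A prime $\lambda$ of $\OO_i$ is \emph{good} if Lemma \ref{split} holds for $R=\OO_\lambda$ and $U_\lambda\subset\Gamma$. In that case $U_\lambda=\Sp_{2h_i}(\OO_\lambda)\otimes1$. All but finitely many primes are good.
\end{defi}

\section{Proof of the main theorem for $H=A[\fa]$}

Let $\fa=\fa_1\times\dots\times\fa_r=\prod_\lambda\lambda^{m_\lambda}$ be an ideal of $\OO$. Let $N$ be the characteristic of $\OO/\fa$, and put $x_i=|\OO_i/\fa_i|^{1/e_i}$. From $N\in\fa_i$ and \eqref{kernel} we get
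\begin{equation}\label{order}
1\le x_i\le N,\qquad|A[\fa]|=\prod_ix_i^{a_i}.
\end{equation}

\subsection{The degree}

\begin{prop}\label{degree}
We have $[K(A[\fa]):K]\gg\varphi(N)\prod_ix_i^{b_i}$. If all the primes dividing $\fa$ are good, we also have $[K(A[\fa]):K]\le\varphi(N)\prod_ix_i^{b_i}$.
\end{prop}

\begin{proof}
By Lemma \ref{roots} the field $K(A[\fa])$ contains $K(\mu_N)$, whose degree over $K$ lies between $\varphi(N)/[K:\Q]$ and $\varphi(N)$. It remains to compare the order of $\Delta=\Gal(K(A[\fa])/K(\mu_N))$ with
\[
\prod_ix_i^{b_i}=\prod_\lambda q_\lambda^{m_\lambda s_\lambda},
\]
where $s_\lambda=s_i$ and $h_\lambda=h_i$ for a prime $\lambda$ of $\OO_i$.

By \eqref{weil}, an element of $G_K$ with image in $U$ fixes all roots of unity. So $\Delta$ contains the group of automorphisms of $A[\fa]$ induced by $\Gamma\cap U$. Proposition \ref{image}(b) then gives
\[
|\Delta|\gg\prod_{\lambda\mid\fa}\bigl|U_\lambda\bmod\lambda^{m_\lambda}\bigr|.
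\]
For good $\lambda$, the factor is $q_\lambda^{m_\lambda s_\lambda}\prod_{j=1}^{h_\lambda}(1-q_\lambda^{-2j})$ by (S1). The product of all these correction terms is at least $\prod_i\prod_{j=1}^{h_i}\zeta_{E_i}(2j)^{-1}>0$.

For each of the finitely many other $\lambda$, let $\fu$ be the module of those $X\in\End_{\OO_\lambda}(T_\lambda)$ that commute with $\End(A)$ and satisfy $\psi(Xx,y)=-\psi(x,Xy)$. It is saturated, and it has rank $s_\lambda$ by Lemma \ref{split} over $\bar E_\lambda$. For $X\in\lambda\fu$, the $\psi$-adjoint of $\kappa(X)$ is $\kappa(-X)=\kappa(X)^{-1}$, so $\kappa(X)\in U_\lambda$. By Lemma \ref{cayley} the factor is $\gg q_\lambda^{m_\lambda s_\lambda}$. This proves the lower bound.

If all $\lambda\mid\fa$ are good, then \eqref{weil} and Lemma \ref{split} embed $\Delta$ in $\prod_{\lambda\mid\fa}\Sp_{2h_\lambda}(\OO/\lambda^{m_\lambda})$. The upper bound follows from (S1).
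\end{proof}

\subsection{Combinatorics}

\begin{prop}\label{ideals}
For every ideal $\fa$,
\[
|A[\fa]|\ll\Bigl(\frac{N}{\varphi(N)}\,[K(A[\fa]):K]\Bigr)^{\alpha}.
\]
\end{prop}

\begin{proof}
By the definition of $\alpha$, the affine inequality $\sum_ia_iy_i\le\alpha\bigl(\log N+\sum_ib_iy_i\bigr)$ holds at every vertex of the cube $[0,\log N]^r$. It therefore holds on the whole cube. Taking $y_i=\log x_i$ and using \eqref{order}, we get $|A[\fa]|\le\bigl(N\prod_ix_i^{b_i}\bigr)^\alpha$. Now apply Proposition \ref{degree}.
\end{proof}

\section{The case of an arbitrary group $H$}

\subsection{Stable subgroups}

\begin{lemma}\label{stable}
Every finite subgroup $H\subset A(\bar K)$ stable under $G_K$ and $\End(A)$ contains a subgroup $A[\fa]$ with $(H:A[\fa])\ll1$.
\end{lemma}

\begin{proof}
Let $R_\lambda\subset\End_{\OO_\lambda}(T_\lambda)$ be the $\OO_\lambda$-algebra generated by the images of $G_K$ and $\End(A)$. We use the notation of Lemma \ref{split}. If $\lambda$ is good, then $R_\lambda$ contains $\Sp(W)\otimes1$ and $1\otimes M_{k_i}(\OO_\lambda)$, so $R_\lambda=\End_{\OO_\lambda}(T_\lambda)$ by (S2). For arbitrary $\lambda$, the algebra $R_\lambda\otimes_{\OO_\lambda}\bar E_\lambda$ is Zariski closed, so it contains $\Sp(W)\otimes1$ by Proposition \ref{image}(a). The same argument shows that it is the full matrix algebra, so $R_\lambda$ has finite index in $\End_{\OO_\lambda}(T_\lambda)$. Hence there is an integer $c\ge1$ such that
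\[
c\End_{\OO_\lambda}(T_\lambda)\subset R_\lambda\qquad\text{for all }\lambda.
\]

Let $\fb=\prod_\lambda\lambda^{m_\lambda}$ be the annihilator of $H$ in $\OO$. For $\lambda\mid\fb$, the $\lambda$-primary part of $H$ is an $R_\lambda$-submodule of $T_\lambda/\lambda^{m_\lambda}T_\lambda$. It contains an element $x$ not killed by $\lambda^{m_\lambda-1}$. Such an $x$ belongs to a basis, so $\End_{\OO_\lambda}(T_\lambda)\,x=T_\lambda/\lambda^{m_\lambda}T_\lambda$. It follows that
\[
cA[\fb]\subset H\subset A[\fb].
\]
By \eqref{kernel}, $cA[\fb]=A[\fa]$ for $\fa=\fb(\fb+c\OO)^{-1}$. Its index in $A[\fb]$ is at most $c^{2\dim A}$.
\end{proof}

\subsection{The upper bound in Theorem \ref{sharp}}

Let $[F:K]\ge3$, and put $H=A(F)_{\tors}$ and $n=|H|$. We may assume $n\ge3$. Apply Lemma \ref{extremal} to $G_K$ acting on $A[n]$, so that $\Phi(H')=|H'|/[K(H'):K]^\alpha$. The resulting maximiser $H^*$ is stable under $G_K$ and $\End(A)$. By Lemma \ref{stable} it contains some $A[\fa]$ with bounded index. Since $K(A[\fa])\subset K(H^*)$, we have $\Phi(H^*)\ll\Phi(A[\fa])$.

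The characteristic $N$ of $\OO/\fa$ is the exponent of $A[\fa]$, so it divides $n$. Proposition \ref{ideals} gives
\[
\frac{n}{[F:K]^\alpha}\le\Phi(H)\le\Phi(H^*)\ll\Phi(A[\fa])\ll\Bigl(\frac{N}{\varphi(N)}\Bigr)^\alpha\le\Bigl(\frac{n}{\varphi(n)}\Bigr)^\alpha\ll(\log\log n)^\alpha.
\]
This implies $\log n\ll\log[F:K]$, hence $\log\log n\ll\log\log[F:K]$. Substituting in the right-hand side yields the upper bound.

\subsection{Optimality}

Choose $I$ attaining the maximum $\alpha$. For large $y$, let $N$ be the product of the primes $\ell\le y$ above which every $\lambda$ is good. Take $\fa_i=N\OO_i$ for $i\in I$ and $\fa_i=\OO_i$ otherwise, and put $F=K(A[\fa])$. By \eqref{order} and the upper bound in Proposition \ref{degree},
\[
|A(F)_{\tors}|\ge N^{\sum_{i\in I}a_i}=\Bigl(N^{1+\sum_{i\in I}b_i}\Bigr)^\alpha\ge\Bigl(\frac{N}{\varphi(N)}\,[F:K]\Bigr)^\alpha.
\]
We have $N\le y^y$ and $\log[F:K]\ll\log N$. Mertens' theorem therefore gives $N/\varphi(N)\gg\log y\gg\log\log[F:K]$. Finally, $[F:K]$ tends to infinity with $y$ because $\mu_N\subset F$. This proves Theorem \ref{sharp}, and with it Theorem \ref{main}. \qed

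\section{Appendix: the Galois image and the Mumford--Tate group}

Proposition \ref{image} is known; see \cite{Lo}, \cite[\S10]{HR16} and \cite{CM}. We derive it from the following theorems, valid for any abelian variety $A$ over a number field. Write $G_\ell=G_\ell(A)$.
\begin{itemize}
\item \textbf{Faltings} \cite{Fa}. The commutant of $\Lie G_\ell$ in $\End(V_\ell(A))$ is $\End(A_{\bar K})\otimes\Q_\ell$.
\item \textbf{Deligne} \cite[Proposition 6.2]{De}. We have $G_\ell^0\subset\MT(A)_{\Q_\ell}$.
\item \textbf{Bogomolov} \cite{Bo}. The group $\Gamma_\ell$ is open in $G_\ell(\Q_\ell)$.
\item \textbf{Wintenberger} \cite[\S2.1]{Wi}; see also \cite[Theorem 1.2(d)]{Zy}. If the groups $G_\ell$ are connected, then for all large $\ell$ the group $\Gamma_\ell$ contains the commutator subgroup of $G_\ell(\Q_\ell)\cap\GL(T_\ell(A))$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{image}]
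(a) We use the Goursat argument of Ribet \cite{Ri}. By Lemma \ref{split},
\[
\Lambda\otimes\bar\Q_\ell=\bigoplus_\tau W_\tau\otimes\bar\Q_\ell^{\,k_\tau},
\]
where $\tau$ runs over the homomorphisms $E\to\bar\Q_\ell$, and $k_\tau=k_i$ if $\tau$ factors through $E_i$. Over $\bar\Q_\ell$ the group $L(A)$ is $\prod_\tau\Sp(W_\tau)$, and $G=\Gm\cdot L(A)$ consists of the families of similitudes with a common multiplier. So $G$ is connected, of dimension $1+\sum_ib_i$. By \eqref{weil} it contains $G_\ell$. Hence
\[
\fg:=\Lie G_\ell\otimes\bar\Q_\ell\subset\bar\Q_\ell\cdot\mathrm{id}\oplus\prod_\tau\fsp(W_\tau).
\]
Each projection $p_\tau:\fg\to\fsp(W_\tau)$ is surjective, because $G_\ell$ maps onto $G_\ell(A_i)$, which contains $L(A_i)_{\Q_\ell}$ by hypothesis.

Suppose that $\ker p_\tau=\ker p_{\tau'}$ with $\tau\ne\tau'$. Then $p_{\tau'}=\theta\circ p_\tau$ for an isomorphism $\theta:\fsp(W_\tau)\to\fsp(W_{\tau'})$. All automorphisms of $\fsp_{2h}$ are inner, so $\theta$ is induced by a linear isomorphism $W_\tau\to W_{\tau'}$. This isomorphism commutes with $\fg$, as the scalar component is the same on both sides. We obtain an endomorphism of $\Lambda\otimes\bar\Q_\ell$ that commutes with $\fg$ but not with $E$. This contradicts Faltings' theorem, since $E$ is central in $\End^0(A)$.

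The $p_\tau$ are thus surjections onto simple Lie algebras with pairwise distinct kernels. By Goursat's lemma their product is surjective, so $[\fg,\fg]=\prod_\tau\fsp(W_\tau)$ and $G_\ell\supset L(A)_{\Q_\ell}$. The multiplier $\chi_\ell$ has infinite image, so $G_\ell=G_{\Q_\ell}$.

The group $\MT(A)$ commutes with $\End(A)$ and preserves the Riemann form up to scalars, so $\MT(A)\subset G$. Deligne's inclusion forces equality. The same argument applied to $A_I$ gives the dimension of $\MT(A_I)$.

(b) By (a), the $G_\ell$ are connected and $U_\ell=\prod_{\lambda\mid\ell}U_\lambda$ is a compact subgroup of $G_\ell(\Q_\ell)\cap\GL(T_\ell(A))$. By Bogomolov's theorem, $\Gamma_\ell\cap U_\ell$ has finite index in $U_\ell$. For large $\ell$ the group $U_\ell$ is perfect, by Lemma \ref{split} and (S3), so Wintenberger's theorem gives $U_\ell\subset\Gamma_\ell$. Since $\Gamma=\prod_\ell\Gamma_\ell$, both assertions follow.
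\end{proof}

\end{document}
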